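\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mat}{\mathrm{mat}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The error threshold of the toric code near maximal qubit loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the toric code in which each qubit is lost with probability
$p$ and each remaining qubit is flipped with probability $q$. Losses
alone can be corrected up to $p=1/2$. We prove that at $p=1/2-\eps$ the
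largest correctable $q$ is of order $\eps/\log(1/\eps)$, both for the
optimal decoder and for minimum-weight matching. Consequently, the phase
boundary predicted by duality is correct up to a constant factor in $q$
for all $p<1/2$, and the true boundary is tangent to the loss axis at
$p=1/2$. The lower bound combines Kesten's scaling relation with a
multi-point estimate for arms with defects. The upper bound uses a
coupling that turns errors into erasures at logarithmically many scales.
Finally, we obtain the same order for depolarizing noise.

\textbf{Keywords}: toric code; near-critical percolation; first-passage
percolation; arm events; Nishimori line

\textbf{AMS 2020 Subject Classification}: 60K35, 82B43, 81P73
\end{abstract}

\section{Introduction}
\subsection{The model}
Kitaev's toric code \cite{Kit03} has one qubit on each edge of the
discrete torus $\mathbb{T}_n=(\mathbb{Z}/n\mathbb{Z})^2$. Its behavior
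under independent flips and losses is described by the following
classical problem \cite{DKLP02,SBD09}.

We add sets of edges modulo 2. For such a set $z$, let $\partial z$ be
the set of vertices of odd degree in $z$. If $\partial z=\emptyset$, we
call $z$ a \textbf{cycle} and write $[z]\in\mathbb{F}_2^2$ for its
homology class. Fix $p,q\in[0,1/2]$. The set $\omega$ of \textbf{erased}
edges contains each edge independently with probability $p$. Given
$\omega$, the \textbf{error} $\eta$ contains each erased edge with
probability $1/2$ and each other edge with probability $q$,
independently. A \textbf{decoder} sees $(\omega,\partial\eta)$ and
returns a set $\hat\eta$ with $\partial\hat\eta=\partial\eta$. It
\textbf{fails} if $[\eta+\hat\eta]\neq0$.

Let $f_n^{\opt}(p,q)$ be the least failure probability of a decoder. The
\textbf{matching decoder} returns a set $\hat\eta$ that minimizes
$|\hat\eta\setminus\omega|$. Equivalently, it pairs the points of
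$\partial\eta$ at least total cost in Bernoulli first-passage
percolation, where erased edges have passage time 0 and the others have
passage time 1. It runs in polynomial time. Let $f_n^{\mat}(p,q)$ be the
probability that some minimizer fails. For $*\in\{\opt,\mat\}$, define
the \textbf{threshold}
\begin{equation*}
q_*(p):=\sup\Big\{q\leq1/2:\ \lim_{n\to\infty}f_n^*(p,q')=0
\text{ for all }q'\leq q\Big\}.
\end{equation*}
Clearly $q_{\mat}\leq q_{\opt}$.

When $q=0$, decoding succeeds for $p<1/2$, the critical value of bond
percolation. Stace, Barrett and Doherty \cite{SBD09,SB10} studied the
tradeoff between $p$ and $q$ numerically, using a weighted matching
decoder. Their finite-size scaling breaks down for $p\geq0.425$, and they
reached the endpoint $(1/2,0)$ by quadratic extrapolation.

Through the correspondence of \cite{DKLP02}, $q_{\opt}(p)$ locates the
Nishimori point of the bond-diluted $\pm J$ Ising model; see
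\cite{PHP06} for a numerical study. A non-rigorous duality argument of
Nishimori and Nemoto \cite{NN02}, applied to losses by Ohzeki
\cite{Ohz12}, predicts that $q_{\opt}(p)$ is close to the solution
$q_H(p)\in(0,1/2)$ of
\begin{equation}\label{hash}
p+(1-p)h(q_H)=1/2,
\end{equation}
where $h$ is the binary entropy in bits. This is also the hashing bound
at zero rate. Recent work \cite{ELW26,AEB26} gives further heuristic and
numerical support for (\ref{hash}).

Rigorously, much less is known near $p=1/2$. Write $p=1/2-\eps$. The
counting bound of Dumer, Kovalev and Pryadko \cite{DKP15} requires
$p<1/3$. General comparisons between errors and erasures, such as
\cite{HSS21}, treat an error rate $q$ like an erasure rate of order
$\sqrt q$, so they can reach only $q$ of order $\eps^2$. In the other
direction, a flip of probability $q$ can be simulated by an erasure of
probability $2q$, which gives $q_{\opt}\leq\eps$. The
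information-percolation method \cite{AB20,PW20} replaces $2q$ by
$4q(1-q)$ and so changes only the constant. To our knowledge, the order
of the threshold as $\eps\searrow0$ has remained open. We determine it
here.

The letters $c,C$ denote positive absolute constants whose values can
differ between occurrences. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\subsection{Main results}
\subsubsection{Flips and losses}
\begin{theorem}\label{t1}
There are $c,C>0$ such that the following hold for all $\eps\in(0,1/2]$,
with $p=1/2-\eps$.
\begin{enumerate}[(i)]
\item If $q\leq c\,\eps/\log(1/\eps)$, then $f_n^{\mat}(p,q)\to0$
exponentially fast in $n$.
\item If $C\eps/\log(1/\eps)\leq q\leq1/2$, then
$f_n^{\opt}(p,q)\to3/4$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The value $3/4$ is the failure probability of a random guess. The
theorem shows that (\ref{hash}) has the right order along the entire
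phase boundary, and that matching loses at most a constant factor.

\begin{corollary}\label{c1}
Uniformly in $p\in[0,1/2)$,
\begin{equation*}
q_{\mat}(p)\asymp q_{\opt}(p)\asymp q_H(p).
\end{equation*}
In particular, $q_{\opt}(p)/(1/2-p)\to0$ as $p\nearrow1/2$.
\end{corollary}

\begin{remark}
For the diluted Ising \emph{ferromagnet} with bond density $1/2+\eps$,
the crossover is linear: $e^{-2\beta_c}\asymp\eps$ \cite{ACCN87}. The
logarithm in Theorem \ref{t1} has a geometric source. A single error can
mislead the decoder when its edge is pivotal for an erased crossing, but
also when its edge becomes pivotal after one further edge is erased. That
further edge can lie at any scale below the correlation length. A related
logarithm in percolation correlation functions was predicted in
\cite{VJS12}.
\end{remark}

Our method does not identify the constant.
\begin{question}
Does $q_{\opt}(1/2-\eps)\log(1/\eps)/\eps$ converge as $\eps\searrow0$?
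If so, is the limit $2\log2$, as (\ref{hash}) would give?
\end{question}

\subsubsection{Application to depolarizing noise}
Suppose now that a lost qubit suffers a uniformly random Pauli error, and
that every other qubit suffers each of $X,Y,Z$ with probability $q/3$,
where $q\leq3/4$. The two components of the error form a set $\eta$ of
edges and a set $\eta'$ of dual edges. The decoder sees
$(\omega,\partial\eta,\partial\eta')$ and must correct both.

\begin{corollary}\label{c2}
Under depolarizing noise with loss probability $1/2-\eps$, the optimal
threshold is of order $\eps/\log(1/\eps)$, uniformly in
$\eps\in(0,1/2]$.
\end{corollary}

Section \ref{multi} contains a multi-point estimate needed for both parts
of Theorem \ref{t1}. Parts (i) and (ii) are proved in Sections
\ref{lower} and \ref{upper}, and the corollaries in Section \ref{cors}.
We use neither conformal invariance nor the value of the four-arm
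exponent.

\section{Notation and preliminaries}\label{pre}
Erased edges are called \textbf{open}, and the others \textbf{closed}.
The dual $e^*$ of a closed edge $e$ is \textbf{dual-open}. We write
$\PP_p$ for bond percolation with parameter $p$. Distances are measured
in the sup norm, and $e$ and $e^*$ are identified with their common
midpoint. Let
\begin{equation*}
B(x,r):=\{y:|y-x|\leq r\},\qquad A(x;r,R):=B(x,R)\setminus B(x,r).
\end{equation*}
As usual, we suppress rounding to the lattice. The torus will always be
much larger than the boxes considered, so planar estimates apply on it.

Let $\mathcal{A}_4(x;r,R)$ be the event that $A(x;r,R)$ is crossed by
four paths that are alternately open and dual-open. An edge $e$ is
\textbf{$R$-important} if, without using $e$ or $e^*$, both endpoints of
$e$ are joined to $\partial B(e,R)$ by open paths and both endpoints of
$e^*$ are joined to $\partial B(e,R)$ by dual-open paths. This implies
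$\mathcal{A}_4(e;r,R')$ for $r<R'\leq R$. By planar duality:
\begin{equation}\label{crit}
\parbox{0.85\textwidth}{if both endpoints of $e$ are joined to
$\partial B(e,2R)$, but not to each other, by open paths in
$B(e,2R)\setminus\{e\}$, then $e$ is $R$-important.}
\end{equation}
Set
\begin{equation*}
\pi(R):=\PP_{1/2}[e\text{ is $R$-important}],\qquad s(R):=R^2\pi(R),
\end{equation*}
with $\pi(R)=1$ for $R\leq1$.

Besides the RSW theorem and the generalized FKG inequality
\cite[Lemma 13]{Nol08}, we need the following classical facts. They can
be found in \cite{Kes87,Nol08}; see \cite[Section 8.1]{Nol08} for their
validity on $\mathbb{Z}^2$.

\begin{enumerate}[(P1)]
\item \emph{Quasi-multiplicativity.} We have $\pi(2r)\asymp\pi(r)$, and
$\PP_{1/2}[\mathcal{A}_4(x;r,R)]\leq C\pi(R)/\pi(r)$ for $1\leq r<R$.
\item \emph{Four-arm lower bound.} There is $\alpha>0$ such that
$s(r)\leq C(r/R)^{\alpha}s(R)$ for $1/2\leq r\leq R$.
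\item \emph{One and three arms.} Under $\PP_{1/2}$, one arm from radius
$r$ to radius $R$ has probability at most $C(r/R)^c$. Three alternating
arms in a half-plane have probability at most $C(r/R)^2$.
\item \emph{Arm separation.} Let $e\in B(x,r/2)$, with $r$ large. With
$\PP_{1/2}$-probability at least $c\pi(r)$, four alternating arms from
$e$ land on the four sides of $B(x,2r)$ and are well separated in the
sense of \cite{Nol08}, so that they can be extended by RSW crossings.
\item \emph{Correlation length.} For $\eps\in(0,1/2]$ there is
$L_0=L_0(\eps)\geq1$ satisfying Kesten's relation
$\eps\,s(L_0)\asymp1$, such that
\begin{equation*}
\PP_{1/2-\eps}[\mathcal{A}_4(x;r,R)]\leq C\pi(R)/\pi(r)
\qquad(1\leq r<R\leq L_0).
\end{equation*}
Moreover, $A(x;R,6R/5)$ has an open crossing under $\PP_{1/2-\eps}$, or
a dual-open crossing under $\PP_{1/2+\eps}$, with probability at most
$Ce^{-cR/L_0}$.
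\end{enumerate}

Let $\delta_0>0$ be a small absolute constant. Its value is dictated only
by the Peierls arguments in Sections \ref{lower} and \ref{end}. By (P5),
we can choose $L=2^J\asymp L_0$, with $J\geq1$, such that
\begin{align}
&\PP_{1/2-\eps}[A(0;L,2L)\text{ has an open crossing}]\leq\delta_0,
\label{sub}\\
&\PP_{1/2+\eps}[A(0;15L,18L)\text{ has an open circuit around }0]
\geq1-\delta_0.\label{sup}
\end{align}
By (P1), the four-arm bound in (P5) extends to $R\leq L$. Since
$cR^\alpha\leq s(R)\leq R^2$ for $R\geq1$, Kesten's relation gives
\begin{equation}\label{scal}
s(L)\asymp1/\eps,\qquad L\geq c\eps^{-1/2},\qquad J\leq C\log(1/\eps).
\end{equation}

Summing over dyadic annuli and using (P2), we get
\begin{equation}\label{sum}
\sum_{f:\,|f-e|\leq r}\pi(|f-e|)\leq Cs(r)\qquad(r\geq1/2).
\end{equation}
Let $N(e,r)$ be the number of $r$-important edges in $B(e,192r)$. Then
\begin{equation}\label{two}
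\EE_{1/2}[N(e,r);\ e\text{ is $R$-important}]\leq Cs(r)\pi(R)
\qquad(1\leq r\leq R).
\end{equation}
Indeed, suppose that $e$ is $R$-important and that $f$ is counted, with
$d=|e-f|>0$. Then both edges are $\min(r,d/3)$-important, and
$\mathcal{A}_4(e;2d,R)$ occurs if $2d<R$. These events depend on disjoint
sets of edges, so their joint probability is at most $C\pi(d)\pi(R)$. Now
apply (\ref{sum}).

\section{Sets of important edges}\label{multi}
In this section $\PP=\PP_{1/2-\eps}$. We bound the probability that many
given edges are important at once, after a few other edges have been
opened, and then we sum over their positions. Arms with a fixed number of
defects are treated in \cite[Proposition 18]{Nol08}. The scheme of
placing disjoint annuli around a set of points and summing over that set
is due to Kiss, Manolescu and Sidoravicius \cite{KMS15}, who used six
arms. We need a four-arm version that is uniform in the number of
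defects.

Let $S$ be a set of $k\geq1$ edges. List it as $e_1,\ldots,e_k$, where
each $e_i$ is an edge of $S$ farthest from $\{e_1,\ldots,e_{i-1}\}$; the
choice of $e_1$ and all ties are settled by a fixed rule. Put
\begin{equation*}
r_1:=L,\qquad r_i:=\min\{L,\dist(e_i,\{e_1,\ldots,e_{i-1}\})\},\qquad
w(S):=\prod_{i=1}^k\pi(r_i).
\end{equation*}
Then $r_1\geq\cdots\geq r_k\geq1/2$, and the construction gives:
\begin{enumerate}[(G1)]
\item $|e_i-e_l|\geq\min(r_i,r_l)$ for $i\neq l$;
\item for $0<t\leq L$, each edge of $S$ is at distance less than $t$ from
some $e_l$ with $r_l\geq t$.
\end{enumerate}
Let $\mathcal{E}(S,d)$ be the event that there is a set $D$ of at most
$d$ edges such that every edge of $S$ is $L$-important in
$\omega\cup S\cup D$.

\begin{lemma}\label{l1}
We have
\begin{equation*}
\PP[\mathcal{E}(S,0)]\leq C^kw(S),\qquad
\PP[\mathcal{E}(S,k)]\leq(CJ)^kw(S).
\end{equation*}
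Moreover, let $\ell$ be a power of two with $8\ell\leq L$, and let
$e\in S$ be at distance at least $8\ell$ from the rest of $S$. For any
event $\mathcal{B}$ determined by the edges of $B(e,\ell)$,
\begin{equation}\label{ins}
\PP[\mathcal{E}(S,0)\cap\mathcal{B}]\leq
C^kw(S)\,\PP[\mathcal{B}]/\pi(\ell).
\end{equation}
\end{lemma}

\begin{proof}
A \emph{shell} is an annulus $A_{i,j}:=A(e_i;2^j,2^{j+1})$ with $j\geq0$
and $2^{j+3}\leq r_i$. There are at most $kJ$ shells. Call $A_{i,j}$
\emph{free} if no edge of $S$ has distance from $e_i$ in
$[2^{j-1},2^{j+2}]$. Free shells contain no edge of $S$.

We first check that free shells are disjoint. Suppose that two free
shells $A_{i,j}$ and $A_{i',j'}$ meet, with $i\neq i'$ and $j'\leq j$.
Then $d:=|e_i-e_{i'}|\leq2^{j+2}$, so $d<2^{j-1}$ by freeness. By (G1),
$d\geq2^{j'+3}$. Hence $A_{i',j'}\subset B(e_i,5d/4)\subset B(e_i,2^j)$,
a contradiction.

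Next we check that at most $Ck$ shells are not free. If $A_{i,j}$ is not
free, some $f\in S$ has $2^{j-1}\leq|f-e_i|\leq2^{j+2}$. By (G2), some
$e_l$ satisfies $r_l\geq2^{j-2}$ and $|e_l-f|<2^{j-2}$. Then
$0<|e_l-e_i|<2^{j+3}\leq r_i$, so $r_l<2^{j+3}$ by (G1). Charge $A_{i,j}$
to $l$. Given $l$, there are at most five possible values of $j$. For
each of them, the possible centers $e_i$ lie in $B(e_l,2^{j+3})$ and are
at least $2^{j+3}$ apart. So each $l$ is charged a bounded number of
times.

Now fix a family of at most $k$ free shells, and discard it together with
all shells that are not free. Merge consecutive remaining shells with the
same center. This produces at most $Ck$ disjoint annuli. By (P5), the
probability that all of them are crossed by four alternating arms is at
most
\begin{equation}\label{prod}
C^k\prod_{A_{i,j}\text{ remaining}}\frac{\pi(2^{j+1})}{\pi(2^j)}.
\end{equation}
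Each ratio is at least $c$, and the product over all shells centered at
$e_i$ is at most $C\pi(r_i)$. Since at most $Ck$ shells were discarded,
(\ref{prod}) is at most $C^kw(S)$.

On $\mathcal{E}(S,0)$, this four-arm event occurs in $\omega$ for the
empty family. On $\mathcal{E}(S,k)$, it occurs for the family of free
shells that meet $D$. The number of possible families is at most
$\sum_{d\leq k}\binom{kJ}{d}\leq(CJ)^k$. This proves the first two
bounds.

For (\ref{ins}), note that a free shell with another center cannot meet
$B(e,\ell)$. Otherwise the distance $d\geq8\ell$ from that center to $e$
would lie in $[\frac89 2^j,\frac87 2^{j+1}]$, contradicting freeness.
Discard also the shells centered at $e$ that lie in $B(e,\ell)$. This
multiplies the bound on (\ref{prod}) by at most $C/\pi(\ell)$, and the
remaining annuli are independent of $\mathcal{B}$.
\end{proof}

A \textbf{cell} is a half-open rectangle with integer sides of length at
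most $L$.

\begin{lemma}\label{l2}
If $U$ is a union of $m$ disjoint cells, then
\begin{equation}\label{cnt1}
\sum_{S\subset U,\,|S|=k}w(S)\leq2^m(Cs(L))^k.
\end{equation}
Furthermore,
\begin{equation}\label{cnt2}
\sum_{S\subset B(0,18L),\,|S|=k}w(S)\leq(Cs(L))^k\,k^{-\alpha k/4}.
\end{equation}
If $\ell\geq1$ and $8\ell\leq L$, the part of the last sum in which $S$
has two edges at distance less than $8\ell$ is at most
$(Cs(L))^k(\ell/L)^\alpha$.
\end{lemma}

\begin{proof}
Make $S$ into a forest. The roots are the edges $e_i$ with $r_i=L$. Any
other $e_i$ is a child of an earlier edge at distance $r_i$. Each cell
contains at most one root.

There are at most $2^m$ choices for the cells containing roots, and at
most $4^k$ plane forests with $k$ vertices. Given these choices, sum over
positions, starting from the leaves. Each non-root contributes at most
$Cs(L)$ by (\ref{sum}), and each root at most $2L^2\pi(L)$. This proves
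(\ref{cnt1}).

If $S\subset B(0,18L)$, then $m$ is bounded. The edges $e_1,\ldots,e_i$
are at least $r_i$ apart, so $r_i\leq CL/\sqrt i$. Thus, for large $k$,
at least $k/2$ vertices of the forest are within distance $CL/\sqrt k$ of
their parents. There are at most $2^k$ ways to choose them, and each
gains a factor $Ck^{-\alpha/2}$ by (\ref{sum}) and (P2). This proves
(\ref{cnt2}); bounded $k$ is covered by (\ref{cnt1}).

Finally, if two edges are at distance less than $8\ell$, then
$r_k<8\ell$ by (G1). One vertex of the forest, chosen in at most $k$
ways, then gains a factor $C(\ell/L)^\alpha$.
\end{proof}

\section{Below the threshold}\label{lower}
We prove Theorem \ref{t1}(i), with $n\geq100L$. The first step shows that
a failure produces a long circuit on which errors are frequent and
important.

Let $\mathcal{N}$ be the event that $\omega$ contains a cycle with
nonzero class. By (P5),
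\begin{equation}\label{wrap}
\PP_p[\mathcal{N}]\leq Cn^2e^{-cn/L}.
\end{equation}

\begin{lemma}\label{l3}
Suppose that $\mathcal{N}$ does not occur and that some minimizer
$\hat\eta$ fails. Then there is a self-avoiding circuit $\tilde\gamma$
with nonzero class such that, with $\gamma:=\tilde\gamma\setminus\omega$,
$S:=\gamma\cap\eta$ and $k:=|S|$, we have $1\leq|\gamma|\leq2k$ and
$\mathcal{E}(S,k)$ occurs.
\end{lemma}

\begin{proof}
Contract each open cluster to a point. This gives a multigraph $G$,
possibly with loops, whose edges are the closed edges. Every cycle of $G$
can be completed by open edges to a cycle of $\mathbb{T}_n$. Outside
$\mathcal{N}$, the class of the result does not depend on the completion,
and it is a linear function of the cycle of $G$.

The cycle $(\eta+\hat\eta)\setminus\omega$ of $G$ has nonzero class. It
is an edge-disjoint union of simple circuits of $G$, so one of them, say
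$\gamma$, has nonzero class. Since $\gamma$ visits each cluster at most
once, it has a self-avoiding completion $\tilde\gamma$. Comparing
$\hat\eta$ with $\hat\eta+\tilde\gamma$ gives
$|\gamma\cap\hat\eta|\leq|\gamma\setminus\hat\eta|$. Each edge of
$\gamma$ lies in exactly one of $\eta$ and $\hat\eta$. Hence
$D:=\gamma\setminus S$ has at most $k$ edges.

Let $e\in S$. Both endpoints of $e$ are joined to $\partial B(e,2L)$
along $\tilde\gamma\setminus\{e\}$. Suppose that they were joined to each
other in $(\omega\cup\gamma)\setminus\{e\}$ inside $B(e,2L)$. Adding $e$
would give a contractible circuit $z$. But $z\setminus\omega$ would be a
nonempty cycle of $G$ contained in the simple circuit $\gamma$, and hence
equal to $\gamma$. This contradicts $[\tilde\gamma]\neq0$. By
(\ref{crit}), $e$ is $L$-important in $\omega\cup S\cup D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
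Partition the torus into a grid of cells with sides between $L/2$ and
$L$. The circuit $\tilde\gamma$ meets a set $\Gamma$ of $m\geq n/L$
cells, which is connected when diagonal neighbors are allowed. There is a
numerical constant $\mu\geq1$ with the following two properties. There
are at most $n^2\mu^m$ such sets of size $m$. In each of them we can fix
$\lceil m/\mu\rceil$ cells whose centers $x$ are at least $8L$ apart.

The circuit crosses each of the disjoint annuli $A(x;L,2L)$. Any such
annulus without an open crossing contains an edge of $\gamma$. Therefore
one of the following holds:
\begin{enumerate}[(a)]
\item at least half of these annuli have open crossings;
\item $|\gamma|\geq m/(2\mu)$, and so $k\geq m/(4\mu)$.
\end{enumerate}
Fix $\Gamma$. By (\ref{sub}), case (a) has probability at most
$2^m\delta_0^{m/(2\mu)}$. This is at most $(2\mu)^{-m}$ if
$\delta_0\leq(4\mu)^{-2\mu}$.

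Given $\omega$, a set of $k$ closed edges lies in $\eta$ with probability
$q^k$. By Lemmas \ref{l1} and \ref{l3} and by (\ref{cnt1}), case (b) has
probability at most
\begin{equation*}
\sum_{k\geq m/(4\mu)}\ \sum_{S\subset\Gamma,\,|S|=k}q^k(CJ)^kw(S)
\leq2^m\sum_{k\geq m/(4\mu)}\big(CqJs(L)\big)^k.
\end{equation*}
By (\ref{scal}), $qJs(L)\leq Cq\log(1/\eps)/\eps$. Hence the last
expression is at most $(2\mu)^{-m}$ if the constant $c$ in the theorem is
small enough. Summing over $\Gamma$ and adding (\ref{wrap}), we obtain
$f_n^{\mat}(p,q)\leq Cn^2e^{-cn/L}$.
\end{proof}

\section{Above the threshold}\label{upper}
We now prove Theorem \ref{t1}(ii). In Section \ref{det} we show that a
typical important edge can be bypassed, at a positive fraction of scales,
by many paths containing exactly two closed edges. In Section \ref{genie}
we show that uncertainty about which of those two edges is in error acts
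as an erasure of the bypassed edge. In Section \ref{end} we show that
these additional erasures percolate.

\subsection{Detours}\label{det}
Let $\ell$ be a large power of two, and set
\begin{equation*}
\mathcal{R}:=\{256^i:\ i\in\mathbb{N},\ \sqrt\ell\leq256^i\leq\ell/256\},
\qquad H:=|\mathcal{R}|\asymp\log\ell.
\end{equation*}
Let $r\in\mathcal{R}$, and let $e$ be $r$-important. An
\textbf{$r$-detour} of $e$ is a pair $\{a,b\}$ of distinct, closed,
$r$-important edges in $B(e,64r)$ such that:
\begin{itemize}
\item one endpoint of $a$ and one endpoint of $b$ lie in a common open
cluster, which is contained in $B(e,64r)$ and has diameter at least $r$;
\item the other two endpoints are joined by open paths in $B(e,64r)$, one
to each endpoint of $e$.
\end{itemize}
Write $\PP^*$ for $\PP_{1/2}$ conditioned on $e$ being $\ell$-important.
Given $\beta>0$, call $r$ \textbf{rich} if $e$ has at least
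$\beta s(r)^2$ different $r$-detours.

\begin{lemma}\label{l4}
There is an absolute constant $\beta>0$ such that, with
$\PP^*$-probability tending to one as $\ell\to\infty$, at least
$\beta H/4$ scales in $\mathcal{R}$ are rich.
\end{lemma}

\begin{proof}
Place the origin at $e$. Let $U_r:=A(e;2r,64r)$, and call $A(e;r,2r)$ and
$A(e;64r,128r)$ its inner and outer \emph{collars}. We shall resample
$U_r$ at scales where the collars are well behaved.

\emph{Step 1: Most scales are separated.} We use the form of arm
separation based on endpoints of interfaces, as in
\cite[Appendix A]{SS10}. An interface is a path of the medial lattice
with an open path along one side and a dual-open path along the other.
Fix $0<\rho'<\rho<1/100$. Consider the interfaces that cross the inner
collar, stopped on reaching $\partial B(e,2r)$. Call this collar
\emph{separated} if:
\begin{enumerate}[(S1)]
\item their endpoints are at least $10\rho r$ from one another and from
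the corners;
\item for each of them, with endpoint $z$, the conditional probability
given the collar that its continuation reaches
$\partial B(e,(2+\rho')r)$ before leaving $B(z,\rho r)$ is at least
$1/2$.
\end{enumerate}
Both conditions depend only on the collar.

By (P3), an interface ends within $\rho^{1/4}r$ of a corner with
probability at most $C\rho^c$. Elsewhere, two endpoints within $10\rho r$
of each other produce three half-plane arms from radius $C\rho r$ to
radius $c\rho^{1/4}r$. A union bound over $C/\rho$ positions shows that
(S1) fails with probability at most $C\rho^c+C\rho^{1/2}$.

Suppose that (S1) holds and that some continuation leaves $B(z,\rho r)$
before reaching $\partial B(e,(2+\rho')r)$. Its incoming and outgoing
parts then produce three half-plane arms at
$\partial B(e,(2+\rho')r)$, from radius $C\rho'r$ to radius $\rho r/2$.
A union bound over $C/\rho'$ positions bounds the probability of this by
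$C\rho'/\rho^2$. By Markov's inequality, the probability that (S1) holds
and (S2) fails is at most $2C\rho'/\rho^2$.

Define separation of the outer collar in the same way, for interfaces
running inwards to $\partial B(e,64r)$ and continuing to
$\partial B(e,(64-\rho')r)$. The same bounds hold. Call $r$
\emph{separated} if both collars are. Given $\delta_1>0$, we can choose
$\rho$ and then $\rho'$ so that each large $r$ is separated with
$\PP_{1/2}$-probability at least $1-\delta_1$.

Fix $t$ scales in $\mathcal{R}$. The annuli $A(e;r,128r)$ at these scales
are disjoint. If $e$ is $\ell$-important, four arms cross each of the at
most $t+1$ regions left when these annuli are removed from $B(e,\ell)$.
By independence and (P1), the $\PP^*$-probability that none of the $t$
scales is separated is at most $C(C\delta_1)^t$, with $C$ independent of
$\delta_1$. Thus
\begin{equation}\label{sep}
\PP^*[\text{fewer than $H/2$ scales are separated}]
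\leq C2^H(C\delta_1)^{H/2}.
\end{equation}
We fix $\delta_1$, and with it $\rho$ and $\rho'$, so that this tends to
zero.

\emph{Step 2: A separated scale is rich with positive probability.}
Fix a configuration $\xi$ outside $U_r$ for which $r$ is separated and
which is compatible with $e$ being $\ell$-important. Four interfaces run
from $e$ to $\partial B(e,2r)$. Their left sides give four \emph{inner
arms}, alternately open and dual-open, starting from the endpoints of $e$
and $e^*$. At least four interfaces run from $\partial B(e,\ell)$ to
$\partial B(e,64r)$. The left sides of four consecutive ones give four
alternating \emph{outer arms}.

Consider one of these eight arms, and let $z$ be the endpoint of its
interface. By (S2), with conditional probability at least $1/2$, the arm
extends within $B(z,2\rho r)$ across the strip of width $\rho'r$ that
lies just inside $U_r$. Given $\xi$, this event is increasing for an open
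arm and decreasing for a dual-open arm. When it occurs, the arm meets
every lengthwise crossing, of its own type, of the part of the strip in
$B(z,3\rho r)$. By (S1), these eight boxes are disjoint.

Let $x_\pm:=(\pm4r,28r)$, and take horizontal edges $a\in B(x_-,r/2)$
and $b\in B(x_+,r/2)$. Require that $a$ and $b$ be closed, and that the
events of (P4) hold at $a$ and $b$, with the open arms landing on the
vertical sides of the boxes $B(x_\pm,2r)$. Now use RSW crossings in
corridors of $U_r$ to make the following connections.
\begin{itemize}
\item Join each inner arm to an outer arm of the same type, in cyclic
order. Route one of the two dual connections vertically through
$Q:=[-8r,8r]\times[20r,36r]$, with the two open connections passing on
either side of $Q$.
\item Inside $Q$, join the two upper dual arms of $a$ and $b$, and also
the two lower ones. This forms a dual circuit through $a^*$ and $b^*$.
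The dual connection through $Q$ is made by attaching to the bottom and
the top of this circuit.
\item Inside the circuit, join the right arm of $a$ to the left arm of
$b$. Join the left arm of $a$ and the right arm of $b$ to the open
connections on their respective sides.
\end{itemize}
The open corridors can be taken disjoint from the dual ones. Only a
bounded number of rectangles of bounded aspect ratio is needed, the
bounds depending on $\rho$ and $\rho'$. By the generalized FKG
inequality, the whole construction has conditional probability at least
$c\pi(r)^2$. When it succeeds, $e$ is $\ell$-important. Moreover,
$\{a,b\}$ is an $r$-detour of $e$, since the dual circuit confines the
cluster between $a$ and $b$ to $Q$.

Let $Y$ count the pairs $(a,b)$ as above that are $r$-detours, with
$Y:=0$ if $e$ is not $\ell$-important. We have shown that
$\EE_{1/2}[Y\mid\xi]\geq cs(r)^2$. Also $Y\leq N_-N_+$, where $N_\pm$ is
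the number of $r$-important edges in $B(x_\pm,r/2)$. The variables $N_-$,
$N_+$ and $\xi$ are independent under $\PP_{1/2}$, and
$\EE_{1/2}[N_\pm^2]\leq Cs(r)^2$ by (\ref{two}). By the Paley--Zygmund
inequality, there is $\beta>0$ with
$\PP_{1/2}[Y\geq\beta s(r)^2\mid\xi]\geq\beta$. Since $Y>0$ implies that
$e$ is $\ell$-important,
\begin{equation}\label{rich}
\PP^*[r\text{ is rich}\mid\xi]\geq\beta.
\end{equation}

\emph{Step 3: Conclusion.} Reveal all edges outside $\bigcup_rU_r$. This
determines the separated scales. Then reveal the annuli $U_r$ in
increasing order. Richness of $r$ is determined by $B(e,66r)$, so it is
known before the next annulus is revealed. By (\ref{rich}), the number of
rich scales dominates a binomial variable with success probability
$\beta$ and one trial for each separated scale. The lemma follows from
(\ref{sep}).
\end{proof}

Next we weight the detours so that no edge is used too much. Fix
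$M\geq1$. A \textbf{triple} is $t=(e,r,\{a,b\})$, where
$r\in\mathcal{R}$, the pair $\{a,b\}$ is an $r$-detour of $e$, and
$N(e,r)\leq Ms(r)$. Define
\begin{equation*}
u_t:=\frac1{2M^2s(r)^2},\qquad W(e):=\sum_{t=(e,\cdot,\cdot)}u_t.
\end{equation*}
The variable $W(e)$ is determined by the edges of $B(e,\ell)$. We write
$t\ni a$ if $a$ belongs to the detour of $t$.

\begin{proposition}\label{p1}
For every configuration and every edge $a$,
\begin{equation}\label{load}
\sum_{t\ni a}u_t\leq1.
\end{equation}
For every $\delta>0$, there are $M$ and $\kappa>0$ such that, for all
large $\ell$,
\begin{equation}\label{gain}
\PP_{1/2}[e\text{ is $\ell$-important and }W(e)<\kappa\log\ell]
\leq\delta\pi(\ell).
\end{equation}
\end{proposition}

\begin{proof}
If $a$ belongs to an $r$-detour, the cluster of one of its endpoints has
diameter in $[r,128r]$. So at most two scales $r\in\mathcal{R}$ are
possible. Fix one of them. In every triple $(e,r,\{a,b\})$, both $e$ and
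$b$ are $r$-important edges of $B(a,128r)$. If there is at least one such
triple, then $B(a,128r)\subset B(e,192r)$ contains at most $Ms(r)$ such
edges. Hence there are at most $M^2s(r)^2$ such triples, which gives
(\ref{load}).

By (\ref{two}) and Markov's inequality,
$\PP^*[N(e,r)>Ms(r)]\leq C/M$. So this inequality holds at more than
$\beta H/8$ scales with $\PP^*$-probability at most $8C/(\beta M)$.
Choose $M$ to make this at most $\delta/2$. By Lemma \ref{l4}, with
$\PP^*$-probability at least $1-\delta$, at least $\beta H/8$ scales are
rich and satisfy $N(e,r)\leq Ms(r)$. Each of them contributes at least
$\beta/(2M^2)$ to $W(e)$. This proves (\ref{gain}).
\end{proof}

\subsection{From errors to erasures}\label{genie}
Let $q<1/2$, and define $\tau$ by $q=(1-e^{-2\tau})/2$. Then
$\tau\geq q$, and a Poisson variable of mean $\tau$ is odd with
probability $q$. Given $\omega$, let $\zeta$ contain each edge $e$
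independently with probability $1-e^{-2\tau W(e)}$.

\begin{lemma}\label{l5}
For $n\geq100\ell$,
\begin{equation*}
f_n^{\opt}(p,q)\geq\frac34\,\PP[\omega\cup\zeta
\text{ contains cycles of every class}].
\end{equation*}
\end{lemma}

\begin{proof}
Given $\omega$, generate $\eta$ as follows. Each triple
$t=(e,r,\{a,b\})$ receives an independent Poisson number $K_t$ of marks,
with mean $2\tau u_t$. A fair coin sends each of these marks to $a$ or to
$b$. Each closed edge $a$ also receives an independent Poisson number of
extra marks, with mean $\tau(1-\sum_{t\ni a}u_t)$. This mean is
nonnegative by (\ref{load}). By Poisson thinning, the closed edges carry
independent Poisson numbers of marks with mean $\tau$. Put a closed edge
in $\eta$ if it carries an odd number of marks, and use a fair coin for
each open edge. Then $\eta$ has the required law. We can realize $\zeta$
as the set of edges $e$ such that $K_t\geq1$ for some
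$t=(e,\cdot,\cdot)$.

Reveal to the decoder $\omega$, all the $K_t$ and all the extra marks,
but none of the coins. Then $\eta$ is an affine function of independent
fair bits. It is therefore uniform on a coset of the space $V$ spanned by
the open edges and by the pairs $\{a,b\}$ with $K_t\geq1$. Given also
$\partial\eta$, it is uniform on a coset of $V\cap\ker\partial$. If $V$
contains cycles of every class, then $[\eta+\hat\eta]$ is conditionally
uniform for any decoder, and the decoder fails with conditional
probability $3/4$.

For $e\in\zeta$, choose a triple $t=(e,r,\{a,b\})$ with $K_t\geq1$.
Adding the open paths of this detour to $\{a,b\}$ gives $z_e\in V$ with
$\partial z_e=\partial\{e\}$ and $z_e\subset B(e,\ell)$. The cycle
$z_e+\{e\}$ has class zero. Replacing each $e\in\zeta\setminus\omega$ by
$z_e$ thus turns any cycle in $\omega\cup\zeta$ into a cycle in $V$ of
the same class.
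\end{proof}

\subsection{Proof of Theorem \ref{t1}(ii)}\label{end}
We compare $\zeta$ with an independent set of extra erasures. The
comparison rests on the principle, familiar from \cite{GPS18}, that only
changes at important edges affect large crossings.

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
By enlarging $C$, we may assume that $\eps$ is small. A decoder can add
independent flips of its own, so $f_n^{\opt}$ is nondecreasing in $q$. It
is at most $3/4$. Hence it suffices to treat
$q=C_1\eps/\log(1/\eps)<1/2$ for a large constant $C_1$.

Let $\ell$ be the power of two with $\ell\leq\eps^{-1/4}<2\ell$. By
(\ref{scal}), $\ell/L\to0$ as $\eps\to0$. Fix a small $\delta>0$, and
take $M$ and $\kappa$ from Proposition \ref{p1}. Call $e$ \emph{good} if
$W(e)\geq\kappa\log\ell$. On $B(e,\ell)$, the density of $\PP_p$ with
respect to $\PP_{1/2}$ is at most $(1+2\eps)^{C\ell^2}\leq2$. Therefore
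\begin{equation}\label{bad}
\PP_p[e\text{ is $\ell$-important and not good}]\leq2\delta\pi(\ell).
\end{equation}

Let $\sigma$ be an independent percolation with parameter
$\lambda:=2\eps/(1/2+\eps)\leq4\eps$. Then $\omega\cup\sigma$ has law
$\PP_{1/2+\eps}$. If $C_1$ is large in terms of $\kappa$, every good edge
satisfies $1-e^{-2\tau W(e)}\geq1-e^{-8\eps}\geq\lambda$. So we can
couple $\zeta$ and $\sigma$ in such a way that
\begin{equation*}
\omega':=\omega\cup\{e\in\sigma:e\text{ is good}\}\subset\omega\cup\zeta.
\end{equation*}
We claim that, for small $\delta$ and $\eps$,
\begin{equation}\label{fin}
\PP[\omega'\text{ has a circuit around $0$ in }A(0;12L,21L)]
\geq1-2\delta_0.
\end{equation}

Let $\mathcal{F}$ be the event that $\omega\cup\sigma$ has a circuit
around 0 in $A(0;15L,18L)$, while the event in (\ref{fin}) fails. On
$\mathcal{F}$, choose a minimal set
$S\subset\sigma\cap A(0;15L,18L)$ such that $\omega\cup S$ has a circuit
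around 0 in $A(0;12L,21L)$. Then $S$ contains an edge that is not good.

By minimality, each $e\in S$ lies on every such circuit. Its endpoints
are not joined in $(\omega\cup S)\setminus\{e\}$ inside $B(e,2L)$.
Otherwise, rerouting a circuit there would give a closed walk that avoids
$e$, stays in the annulus and has the same winding number. By
(\ref{crit}), $\mathcal{E}(S,0)$ occurs. Since $\sigma$ is independent of
$\omega$,
\begin{equation*}
\PP[\mathcal{F}]\leq\sum_{k\geq1}\lambda^k
\sum_{S\subset B(0,18L),\,|S|=k}
\PP_p[\mathcal{E}(S,0),\text{ some edge of $S$ is not good}].
\end{equation*}

If $S$ has two edges at distance less than $8\ell$, bound the probability
by $C^kw(S)$. The geometric mean of the last two bounds in Lemma \ref{l2}
shows that these sets contribute at most
$(Cs(L))^kk^{-\alpha k/8}(\ell/L)^{\alpha/2}$ to the inner sum.

For any other $S$, the event $\mathcal{E}(S,0)$ implies that every
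$e\in S$ is $\ell$-important in $\omega$ itself. By (\ref{ins}) and
(\ref{bad}), the probability is then at most $2\delta kC^kw(S)$.
Applying (\ref{cnt2}) and $\lambda s(L)\leq C$, we conclude that
\begin{equation*}
\PP[\mathcal{F}]\leq\big(\delta+(\ell/L)^{\alpha/2}\big)
\sum_{k\geq1}C^kk^{-\alpha k/8}
\leq C\big(\delta+(\ell/L)^{\alpha/2}\big).
\end{equation*}
Here $C$ does not depend on $\delta$. Choosing $\delta$ and then $\eps$
small makes the bound at most $\delta_0$. Together with (\ref{sup}), this
proves (\ref{fin}).

Finally, place a grid on $\mathbb{T}_n$ whose consecutive rows and
columns are between $10L$ and $20L$ apart. Call a grid site $x$
\emph{occupied} if $\omega'$ has a circuit around $x$ in
$A(x;12L,21L)$. This depends only on $(\omega,\sigma)$ in $B(x,22L)$. The
circuits of neighboring occupied sites intersect, because their interiors
overlap and neither can surround the other.

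By (\ref{fin}) and \cite{LSS97}, if $\delta_0$ is small enough, the
occupied sites dominate independent site percolation of density $0.99$.
By Peierls' argument, with probability tending to one as $n\to\infty$,
there are circuits of occupied grid sites in the classes $(1,0)$ and
$(0,1)$. Following the associated circuits of $\omega'$ gives cycles of
$\omega'$ in the same two classes. Lemma \ref{l5} completes the proof.
\end{proof}

\section{Proofs of the corollaries}\label{cors}
\begin{proof}[Proof of Corollary \ref{c1}]
Equation (\ref{hash}) reads $h(q_H)=\eps/(1/2+\eps)$. Since
$h(q)\asymp q\log(1/q)$ on $(0,1/2]$, we get
$q_H\asymp\eps/\log(1/\eps)$. Now apply Theorem \ref{t1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Each of $(\omega,\eta)$ and $(\omega,\eta')$ follows the model of Theorem
\ref{t1} with flip probability $2q/3$, on the lattice and on its dual
respectively. Running the matching decoder on both gives the lower bound.

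For the upper bound, reveal $\eta'$. Given $(\omega,\eta')$, the edges
belong to $\eta$ independently. The probability is $1/2$ for erased edges
and for edges whose dual is in $\eta'$. For the other edges it is
$(q/3)/(1-2q/3)\in[q/3,1/2]$. A decoder for the model of Theorem \ref{t1}
with flip probability $q/3$ can simulate this situation, by sampling
$\eta'$ and adding independent flips. Hence Theorem \ref{t1}(ii) applies
as soon as $q/3\geq C\eps/\log(1/\eps)$.
\end{proof}

\end{document}
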